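\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Idempotent measures and Kim's lemma]
{Idempotent fim measures in NSOP$_1$ groups via Kim's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FC}{\mathfrak C}
\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\SOP}{\mathrm{SOP}_1}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\begin{abstract}
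We give a short proof of Hoffmann's theorem that an idempotent fim measure
on a type-definable group is the unique invariant measure on its stabilizer,
provided that the theory or its Keisler randomization is NSOP$_1$.
The argument takes place in the first-order theory itself. It needs neither
continuous model theory nor the preservation of NSOP$_1$ under randomization.
Its one input from classification theory is Kim's lemma, which we use to
show that the random walk driven by the measure is reversible.
\end{abstract}
\maketitle

\section{Introduction}
On a locally compact group, the only idempotent probability measures are
the Haar measures of compact subgroups \cite{Pym62}. The Idempotent Measure
Conjecture is a model-theoretic counterpart of this fact. Let $G$ be a
type-definable group in a monster model $\FC$ of a complete theory $T$, and
let $\mu$ be a global frequency interpretation (\emph{fim}) measure on $G$,
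in the sense of \cite{HPS13}. The conjecture \cite[Problem~3.41]{CGK26}
predicts that if $\mu*\mu=\mu$, then $\mu$ is \emph{generically transitive},
meaning that it concentrates on
\[
 \stab_{\mathrm r}(\mu)=\{g\in G(\FC):\mu*\delta_g=\mu\}.
\]

This is known for stable theories by Chernikov and Gannon \cite{CG22},
for abelian groups by Chernikov, Gannon and Krupi\'nski \cite{CGK26},
for virtually solvable definable groups by Hoffmann \cite{Hof26a}, and for
NIP theories by Chernikov \cite{Che26}. Hoffmann
\cite[Theorem~1.1]{Hof26b} then proved it when the Keisler randomization
$T^R$ is $\NSOP$. To reach all $\NSOP$ theories
\cite[Corollary~1.2]{Hof26b}, he also proved that randomization preserves
$\NSOP$, a result announced by Ben Yaacov, Chernikov and Ramsey.
We obtain both of his statements from one direct argument.

\begin{theorem}\label{thm:main}
Assume that $T$ is $\NSOP$, or that $T^R$ is $\NSOP$. Let $\mu$ be a global
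fim measure on a type-definable group $G$, and put
$H=\stab_{\mathrm r}(\mu)$. Then $\mu*\mu=\mu$ if and only if $\mu$
concentrates on $H$. In that case:
\begin{enumerate}[(a)]
\item $\mu$ equals its image $\check\mu$ under inversion, and $H$ is also
the left stabilizer of $\mu$;
\item every global measure which concentrates on $H$ and is left- or
right-$H$-invariant equals $\mu$;
\item $H$ is a fim group and has finitely satisfiable generics.
\end{enumerate}
\end{theorem}

In (c), being a \emph{fim group} means carrying a right-invariant global
fim measure. Having \emph{finitely satisfiable generics} means that, for
some small model $N$ over which $H$ is type-definable and some global type
$p$ in $H$, all left $H$-translates of $p$ are finitely satisfiable in $H(N)$.

The theorem follows quickly from a reversibility statement.

\begin{proposition}\label{prop:reversible}
Let $T$ be $\NSOP$, let $\mu$ be a global fim idempotent on $G$, and let
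$(a,b)$ have law $\mu\otimes\mu$. Then $(a,ab)$ and $(ab,a)$ have the same law.
\end{proposition}

To prove it, we run the random walk with step $\mu$, offering $k$
independent continuations at each stage. Over an infinite past, recurrence
makes the relevant types finitely satisfiable almost surely. At each such
sample point, Kim's lemma gives one element which behaves as a later
position of the walk for all $k$ continuations at once. The fim property
says that no element can bias the average over $k$ independent
continuations when $k$ is large. Comparing the two gives reversibility.

Three ideas come from \cite{Hof26b}: the branching walk (ours is a comb
in the tree used there), the test function obtained by subtracting from a
formula its average over one step, and an induction that adds one sibling
at a time. The appendix of that paper also applies $\NSOP$ pointwise, by
means of Kim-independence over random models, disintegration and measurable
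selection. We avoid those tools because we need only an inequality between
two expectations, so the amalgam need not be chosen measurably. We also
dispense with indiscernible trees and with the transfer of an $\SOP$
criterion through positive logic. Finally, reversibility gives generic
transitivity by a change of variables. This replaces the identity
$\mu*\delta_b*\mu=\mu$ and the auxiliary idempotents used in
\cite{Che26,Hof26b}.\footnote{Comparisons refer to the version of
\cite{Hof26b} dated 23 November 2026. Its arXiv record is also listed under
a title referring to NATP groups. We have not seen a version with that
title and make no claim about NATP theories.}

Section~\ref{sec:prelim} fixes notation and reduces the theorem to
reversibility. Section~\ref{sec:amalgamation} contains two lemmas that do
not involve groups. Section~\ref{sec:walk} applies them to the walk.
Apart from textbook material, we quote only Facts~\ref{fact:morley}
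and~\ref{fact:kim}.

\section{Preliminaries}\label{sec:prelim}

Let $G\subseteq\FC^x$ be type-definable over a small model $M$, where $x$
is a small tuple of variables. As in \cite{CGK26}, multiplication and
inversion are extended to coordinatewise $M$-definable maps on $\FC^x$.
Thus substituting group words into a formula gives a formula.

\subsection{Fim measures and convolution}
A Keisler measure over $M$ is regarded as a regular Borel probability
measure on the space of types over $M$. A measure \emph{concentrates} on
a type-definable set if all definable supersets have measure one.
A \emph{step function} over $M$ is a finite real linear combination of
indicators of formulas over $M$. Step functions are uniformly dense among
the continuous functions on a type space over $M$.

A global measure $\mu$ is \emph{definable over $M$} if each
$\mu(\theta(x;c))$ is a continuous function of $\tp(c/M)$. The Morley
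product $\mu\otimes\nu$ is obtained by integrating such functions against
$\nu$, over a model containing $M$ and the relevant parameters. We write
$\mu^{(k)}$ for Morley powers, and $\mu*\nu$ for the image of
$\mu\otimes\nu$ under multiplication.

\begin{definition}\label{def:fim}
A global measure $\mu$, definable over $M$, is \emph{fim over $M$} if the
following holds for every step function $f(x,z)$ over $M$ and every
$\varepsilon>0$. For all large $k$ there is an $M$-definable set $\Theta$
with $\mu^{(k)}(\Theta)>1-\varepsilon$ such that
\[
 \Bigl|\frac1k\sum_{i=1}^k f(a_i,c)-\int f(x,c)\,d\mu(x)\Bigr|
 \leqslant\varepsilon
 \qquad\text{for all }\bar a\in\Theta\text{ and all }c\in\FC^z.
\]
\end{definition}

The usual definition asks this only for indicators. The form above follows
by intersecting finitely many sets $\Theta$. Enlarging $M$ preserves the
property.

\begin{fact}[{\cite[Theorems~2.18 and~5.16(a)]{CGH23},
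\cite[Fact~3.7 and Proposition~3.26]{CGK26}}]\label{fact:morley}
On definable measures, the Morley product is associative and commutes with
definable pushforwards of the factors. If $\mu$ is fim, then $\mu^{(k)}$ is
invariant under permutations of its $k$ arguments.
\end{fact}

From now on $\mu$ is a global measure on $G$ which is fim over $M$.
By \emph{independent samples} $a_1,\ldots,a_n$ we mean the coordinates on
$(\FC^x)^n$, equipped with $\mu^{(n)}$. The \emph{law} of a tuple of words
in the samples is the corresponding pushforward, and $\sim$ denotes
equality of laws. Probabilities $\Prob$ and expectations $\E$ are computed
on the type space over $M$. Since $\mu^{(n)}$ concentrates on $G^n$, group
identities may be used inside laws.

If $\mu*\mu=\mu$, then by Fact~\ref{fact:morley} replacing two independent
samples by their product leaves a family of independent samples. Iterating
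gives the \emph{block rule}, which is also used in \cite{Che26,Hof26b}:
products over disjoint nonempty sets of independent samples are again
independent samples.

\subsection{Generic transitivity}
Put $H=\stab_{\mathrm r}(\mu)$. For a parameter-free formula $\theta(x;z)$ let
\[
 d_\theta(g)=\sup_c\bigl|\mu(\theta(xg;c))-\mu(\theta(x;c))\bigr|.
\]
By definability, each set $\{d_\theta>r\}$ is open in $S_x(M)$. The group
$H$ consists of the $g\in G$ at which every $d_\theta$ vanishes, so it is
type-definable over $M$.

The passage from \eqref{eq:shear} below to generic transitivity, and
Lemma~\ref{lem:consequences}, are known from \cite[Section~3]{CGK26}.
We include the short proofs.

\begin{lemma}\label{lem:reduction}
If $(a,ab)\sim(ab,a)$ for independent samples $a,b$, then $\check\mu=\mu$
and $\mu$ concentrates on $H$.
\end{lemma}

\begin{proof}
Applying the map $(s,t)\mapsto(s,t^{-1}s)$ to both sides gives
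$(a,b^{-1})\sim(ab,b)$. The second coordinates show that $\check\mu=\mu$,
and therefore
\begin{equation}\label{eq:shear}
 (ab,b)\sim(a,b).
\end{equation}
Take independent samples $a_1,\ldots,a_k,b$. Using \eqref{eq:shear} on each
pair $(a_i,b)$ in turn, we see that $(a_1b,\ldots,a_kb)$ has law $\mu^{(k)}$.

Fix $\theta$ and $\varepsilon>0$, and let $k$ be large. Apply
Definition~\ref{def:fim} to the tuple $(a_ib)_i$ and to the tuple $(a_i)_i$.
Outside an event of probability at most $2\varepsilon$, and for all $c$,
the average $\frac1k\sum_i\one_{\theta(a_ib;c)}$ is within $\varepsilon$ of
both $\mu(\theta(x;c))$ and $\mu(\theta(xb;c))$. Hence
$\Prob(d_\theta(b)>2\varepsilon)\leqslant2\varepsilon$. Letting
$\varepsilon\to0$, the open set $\{d_\theta>0\}$ is null, so it misses the
support of $\mu|M$. Thus all realizations of types in that support lie in
$H$, and $\mu$ concentrates on $H$.
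\end{proof}

\begin{lemma}\label{lem:consequences}
If $\mu$ concentrates on $H$, then $\mu*\mu=\mu$. If moreover
$\check\mu=\mu$, then \textup{(a)--(c)} of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
Let $D$ be definable. For $g\in H$ we have $\mu(xg\in D)=\mu(D)$, and
integrating over $g$ gives $(\mu*\mu)(D)=\mu(D)$. Now assume
$\check\mu=\mu$. Inversion turns $\delta_g*\mu=\mu$ into
$\mu*\delta_{g^{-1}}=\mu$, which proves (a).

Since $\mu^{(k)}$ concentrates on $H^k$, every set $\Theta$ of positive
measure meets $H^k$. So for each $\varepsilon>0$ there are
$a_1,\ldots,a_k\in H$ with
\[
 \Bigl|\frac1k\sum_i\one_D(a_ig)-\mu(D)\Bigr|\leqslant\varepsilon
 \qquad(g\in H).
\]
Integrating against a left-invariant measure $\nu$ on $H$ gives
$|\nu(D)-\mu(D)|\leqslant\varepsilon$. Hence $\nu=\mu$. If $\nu$ is
right-invariant, apply this to $\check\nu$. This proves (b).

The measure $\mu$ shows that $H$ is a fim group. For each parameter-free
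formula and each rational $\varepsilon\in(0,1)$, choose an approximating
tuple from $H$ as in Definition~\ref{def:fim}. Let $N\supseteq M$ be a
small model containing these tuples. Every definable set of positive
measure then meets $H(N)$. So every global type in the support of $\mu$ is
finitely satisfiable in $H(N)$. This support is closed under left
translation by $H$, which proves (c).
\end{proof}

\subsection{Keisler randomization}
A formula $\psi(z;x)$ has $\SOP$ if there are parameters
$(b_\eta)_{\eta\in2^{<\omega}}$ such that its instances along each branch
are consistent, while $\psi(z;b_{\eta\frown1})\wedge\psi(z;b_\xi)$ is
inconsistent whenever $\xi$ extends $\eta\frown0$. A theory is $\NSOP$ if
no formula has $\SOP$. This is preserved by naming constants and by taking
reducts.

For a continuous formula $Q$, one requires that the conditions $Q=0$ be
consistent along branches. On the pairs above, one requires that
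$\inf_Z\max\{Q(Z;b_{\eta\frown1}),Q(Z;b_\xi)\}$ have a common positive
lower bound. The next observation is the easy direction of
\cite[Theorem~A.1]{Hof26b}, and is our only contact with the
randomization \cite{BK09}.

\begin{lemma}\label{lem:easy}
If $T^R$ is $\NSOP$, then so is $T$.
\end{lemma}

\begin{proof}
Let $\psi$ and $(b_\eta)$ witness $\SOP$ in $T$. View the $b_\eta$ as
constant random elements, and let $Q(Z;X)$ be the probability that
$\psi(Z;X)$ fails. Along a branch, a constant $Z$ makes $Q$ vanish.
Two inconsistent instances of $\psi$ define disjoint events, so one of the
two values of $Q$ is at least $1/2$. Hence $Q$ has $\SOP$.
\end{proof}

\section{Amalgamation and recurrence}\label{sec:amalgamation}

Let $A$ be any small set. A partial type which is finitely satisfiable in
$A$ extends to a global type with the same property, and such a type is
$A$-invariant. For $A$-invariant global types $p,q$, we realize
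$(p\otimes q)|A$ by first taking $e\models q|A$ and then $d\models p|Ae$.
In particular, $(p\otimes q)|A$ depends only on $p$ and $q|A$.

Say that $\psi(z;x)$ is \emph{consistent along $p$} if
$\{\psi(z;d_n):n<\omega\}$ is consistent for a Morley sequence $(d_n)$ of
$p$ over $A$. We use Kim's lemma in the following form, which holds over
arbitrary sets.

\begin{fact}[{\cite[Proposition~3.15]{KR20}}]\label{fact:kim}
Let $T$ be $\NSOP$, and let $p,q$ be $A$-invariant global types with
$p|A=q|A$. A formula is consistent along $p$ if and only if it is
consistent along $q$.
\end{fact}

The next lemma is a variant, for several types over a set, of the weak
independence theorem of Chernikov and Ramsey \cite[Section~5]{CR16}.

\begin{lemma}\label{lem:amalgam}
Let $T$ be $\NSOP$. Let $u^1,\ldots,u^k,c$ be finite tuples and
$\psi_1(z;x),\ldots,\psi_k(z;x)$ formulas. Suppose that
\begin{enumerate}[(i)]
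\item $\tp(u^{<i}/Au^i)$ is finitely satisfiable in $A$ for $1<i\leqslant k$;
\item $\tp(u^i/A)\cup\{\psi_i(c;x)\}$ is finitely satisfiable in $A$ for
$1\leqslant i\leqslant k$.
\end{enumerate}
Then $\bigwedge_i\psi_i(z;u^i)$ is consistent.
\end{lemma}

\begin{proof}
Choose $A$-invariant global types $q_i(x_i)$ extending the partial types in
(ii). For $i<k$, choose an $A$-invariant global type $r_i(x_1,\ldots,x_i)$
extending $\tp(u^{\leqslant i}/Au^{i+1})$. Put $p_1=q_1$ and
$p_{i+1}=r_i\otimes q_{i+1}$. Then
\[
 p_i|A=\tp(u^{\leqslant i}/A)\quad(i\leqslant k),
 \qquad r_i|A=p_i|A\quad(i<k).
\]
We show by induction on $i$ that $\psi=\bigwedge_j\psi_j(z;x_j)$ is
consistent along $q_k\otimes\cdots\otimes q_{i+1}\otimes p_i$.
The case $i=k$ proves the lemma.

For $i=1$, take the Morley sequence over $Ac$. Then $c$ satisfies all the
instances of $\psi$.

Assume the statement for some $i<k$, and write
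$s=q_k\otimes\cdots\otimes q_{i+2}$, omitting $s$ if $i=k-1$.
Replacing the last factor $p_i$ by $r_i$ does not change the restriction of
the product to $A$. By Fact~\ref{fact:kim}, $\psi$ is consistent along
$s\otimes q_{i+1}\otimes r_i$. Write a Morley sequence of this type as
\[
 d_0,e_0,w_0,\ d_1,e_1,w_1,\ \ldots,
\]
where $d_n,e_n,w_n$ realize $r_i,q_{i+1},s$, respectively, over $A$ and all
earlier terms. The subsequence
\[
 e_0,d_1,w_1,\ e_2,d_3,w_3,\ \ldots
\]
is a Morley sequence of $s\otimes r_i\otimes q_{i+1}=s\otimes p_{i+1}$.
Each conjunct of $\psi$ involves only one of the three factors, so $\psi$
is consistent along this type too.
\end{proof}

In a countable theory, a \emph{random sequence} $(U_j)_{j\in J}$ of finite
tuples, indexed by a countable linear order, is a Borel probability measure
on the type space in the corresponding variables. Statements about the
tuples refer to a realization of the random type. The sequence is
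\emph{spreadable} if the law of $(U_{j_1},\ldots,U_{j_n})$, for
$j_1<\cdots<j_n$, depends only on $n$.

Part (a) below is Poincar\'e's recurrence argument. Part (b) is a case of
Ryll-Nardzewski's theorem that spreadable sequences are exchangeable
\cite{RN57}, proved by the familiar exchange of limits in Hilbert space.

\begin{lemma}\label{lem:spread}
Let $(U_j)_{j<\omega+2}$ be a spreadable random sequence in a countable
theory. Put $A=(U_j)_{j<\omega}$, $U=U_\omega$ and $V=U_{\omega+1}$.
\begin{enumerate}[(a)]
\item Almost surely, $\tp(U/AV)$ is finitely satisfiable in $A$.
\item The pairs $(\tp(AU),\tp(AV))$ and $(\tp(AV),\tp(AU))$ have the same
distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $n$ and a formula $\theta$ with parameters $U_{<n}V$. For
$n\leqslant m<\omega$, let $E_m$ be the event that $\theta$ holds of $U_m$
but of no $U_j$ with $n\leqslant j<m$. These events are disjoint, so
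$\Prob(E_m)\to0$. By spreadability, $\Prob(E_m)$ is also the probability
that $\theta$ holds of $U$ but of no $U_j$ with $n\leqslant j<m$. So almost
surely, if $\theta$ holds of $U$, it holds of some $U_j$ with $j<\omega$.
There are only countably many $n$ and $\theta$.

(b) Fix formulas $\theta,\theta'$ with parameters $U_{<n}$, and let
$\xi_j,\xi'_j\in L^2$ be the indicators of $\theta(U_j),\theta'(U_j)$.
For $n\leqslant i,j<\omega$, spreadability gives
\[
 \langle\xi_i,\xi'_j\rangle=
 \begin{cases}
  \Prob(\theta(U)\wedge\theta'(V)),&i<j,\\
  \Prob(\theta(V)\wedge\theta'(U)),&i>j.
 \end{cases}
\]
Pass to a subsequence along which $\xi_j\to\xi$ and $\xi'_j\to\xi'$ weakly.
Taking the limits in $i$ and $j$ in either order shows that both
probabilities equal $\langle\xi,\xi'\rangle$. So the two distributions
agree on clopen rectangles, and hence are equal.
\end{proof}

\section{\texorpdfstring{NSOP$_1$}{NSOP1} and reversibility}\label{sec:walk}

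\begin{proposition}\label{prop:inequality}
Let $T$ be $\NSOP$, let $\mu$ be idempotent, and let $f(x,z)$ be a step
function over $M$, with $z$ of the same sorts as $x$. For every
$k\geqslant1$ and independent samples $a,b,y_1,\ldots,y_k$,
\[
 \E f(a,ab)\leqslant\E\max_{c\in\FC^z}\frac1k\sum_{i=1}^k f(ay_i,c).
\]
\end{proposition}

\begin{proof}
\emph{The walk.}
Take independent samples $x_j,y_j^1,\ldots,y_j^k$ for $j<\omega$. Starting
from $u_{-1}^k=1$, define
\[
 u_j^i=u_{j-1}^k\,x_j\,y_j^i,\qquad U_j=(u_j^1,\ldots,u_j^k).
\]
Thus $U_j$ lists $k$ continuations of a common point, and the walk goes on
from the last of them. Deleting $U_j$ from the sequence has the effect of
merging $x_j,y_j^k,x_{j+1}$ into the single factor $x_jy_j^kx_{j+1}$.
By the block rule, this does not change the law of the sequence. We may
therefore define a law over $M$ for $(U_j)_{j<\omega+2}$ by giving each
increasing $n$-tuple the law of $(U_0,\ldots,U_{n-1})$. Write
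\[
 A=(U_j)_{j<\omega},\qquad U=U_\omega=(u^1,\ldots,u^k),\qquad
 V=U_{\omega+1}=(v^1,\ldots,v^k).
\]
For $1\leqslant i\leqslant k$ we have
\begin{gather}
 U\sim(ay_1,\ldots,ay_k),\qquad (u^k,v^k)\sim(a,ab),\label{eq:marginals}\\
 (A,u^{<i},u^i)\sim(A,u^{<i},v^k),\label{eq:distant}\\
 (A,U,v^i)\sim(A,U,v^k).\label{eq:sibling}
\end{gather}
It suffices to check these with $U_{<n},U_n,U_{n+1}$ in place of $A,U,V$.
For \eqref{eq:marginals}, take $n=0$ and use the block rule.
In \eqref{eq:distant}, the factor $y_n^i$ is replaced by
$y_n^kx_{n+1}y_{n+1}^k$. In \eqref{eq:sibling}, the factor $y_{n+1}^i$ is
replaced by $y_{n+1}^k$. In both cases the samples involved occur nowhere
else in the tuple, so the block rule applies.

The group plays no further role. The function $f$ involves finitely many
symbols, parameters and coordinates. Name those parameters, discard all
other symbols, and restrict each $u_j^i$ to the coordinates used in either
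argument of $f$. The resulting theory is countable and $\NSOP$, and
Lemma~\ref{lem:spread} applies. Types now refer to this theory. Finite
satisfiability in $A$ is a Borel condition, as it quantifies over countably
many formulas and tuples from $A$.

\smallskip
\emph{The hypotheses of Lemma~\ref{lem:amalgam}.}
By Lemma~\ref{lem:spread}(a), the types $\tp(u^i/A)$ and
$\tp(u^{<i}/Av^k)$ are almost surely finitely satisfiable in $A$.
By \eqref{eq:distant}, so is $\tp(u^{<i}/Au^i)$. This is hypothesis (i).

For tuples $u,v$, let $F(u,v)$ be the largest value $t$ of $f$ such that
\[
 \tp(u/A)\cup\{f(x,v)\geqslant t\}\quad\text{is finitely satisfiable in }A.
\]
If $\tp(u/A)$ is not finitely satisfiable in $A$, put $F(u,v)=\min f$.
The displayed condition says that every formula in $\tp(u/A)$ is satisfied
by a tuple $d$ from $A$ with $f(d,v)\geqslant t$. So $F(u,v)$ is a Borel
function of the pair $(\tp(Au),\tp(Av))$. Almost surely, hypothesis (ii)
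holds for $c=v^k$ and the formulas $f(x,z)\geqslant t_i$, where
$t_i=F(u^i,v^k)$. Applying Lemma~\ref{lem:amalgam} at each such sample
point gives
\begin{equation}\label{eq:pointwise}
 \max_c\frac1k\sum_i f(u^i,c)\geqslant\frac1k\sum_iF(u^i,v^k)
 \qquad\text{almost surely.}
\end{equation}

\smallskip
\emph{Taking expectations.}
For every $i$,
\[
 \E F(u^i,v^k)=\E F(v^i,u^k)=\E F(v^k,u^k)=\E F(u^k,v^k)
 \geqslant\E f(u^k,v^k).
\]
The first and third equalities are Lemma~\ref{lem:spread}(b), and the second
is \eqref{eq:sibling}. The inequality holds because $\tp(u^k/Av^k)$ is
almost surely finitely satisfiable in $A$. Now integrate
\eqref{eq:pointwise} and use \eqref{eq:marginals}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reversible}]
Let $\theta(x,z)$ be a formula, and enlarge $M$ to contain its parameters.
By definability of $\mu$,
\[
 h(x,z)=\one_{\theta(x,z)}-\mu_y\bigl(\theta(xy,z)\bigr)
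\]
is a continuous function on $S_{xz}(M)$. By idempotence,
$\int h(gy,c)\,d\mu(y)=0$ for all $g\in G$ and all $c\in\FC^z$.

Fix $\varepsilon>0$ and a step function $f$ over $M$ with
$|f-h|\leqslant\varepsilon$. Then $\int f(gy,c)\,d\mu(y)\leqslant\varepsilon$
for the same $g$ and $c$. Definition~\ref{def:fim}, applied to $f(gy,c)$
with $(g,c)$ as the parameter, gives
\[
 \limsup_{k\to\infty}\ \E\max_c\frac1k\sum_{i=1}^k f(ay_i,c)
 \leqslant\varepsilon.
\]
By Proposition~\ref{prop:inequality}, $\E f(a,ab)\leqslant\varepsilon$.
Letting $\varepsilon\to0$ gives $\E h(a,ab)\leqslant0$. For independent
samples $a,b,b'$, this reads
\[
 \Prob\bigl(\theta(a,ab)\bigr)\leqslant\Prob\bigl(\theta(ab',ab)\bigr).
\]
The same holds for $\neg\theta$, so $(a,ab)\sim(ab',ab)$. The law of
$(ab',ab)$ is unchanged when its two coordinates are exchanged. Hence
$(a,ab)\sim(ab,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
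By Lemma~\ref{lem:easy}, $T$ is $\NSOP$ under either hypothesis.
If $\mu$ concentrates on $H$, it is idempotent by
Lemma~\ref{lem:consequences}. If $\mu$ is idempotent, then
Proposition~\ref{prop:reversible} and Lemma~\ref{lem:reduction} show that it
concentrates on $H$ and that $\check\mu=\mu$.
Lemma~\ref{lem:consequences} then gives (a)--(c).
\end{proof}

\end{document}
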